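# Emergence of chaotic chimeras in uncoupled Van der Pol oscillators under common frequency-modulated driving: Existence proof and sharp threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that identical, uncoupled Van der Pol oscillators form chimera states when a common frequency-modulated signal acts on their damping, and we locate the onset in the relaxation regime. The states contain any prescribed number of synchronized clusters, together with a chaotic population in which almost no two oscillators synchronize. All the groups have different mean frequencies, and each is reached from a set of initial conditions of positive measure. In the limit of strong nonlinearity, the threshold modulation amplitude is

$$r_*=\frac{2\omega^2}{2\omega^2+3\omega_0^2(1+\delta)^2},$$

where $\omega$ is the natural frequency, $\omega_0$ the carrier frequency and $\delta$ the modulation depth. Below $r_*$, no two oscillators can drift apart in phase. Above it, a dense set of drives produces chimeras for a positive-measure set of values of the nonlinearity. The proof rests on an explicit limit of the return map, which is a circle map that develops folds at the threshold.

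## I. Introduction

A chimera is a state in which identical oscillators divide into a coherent and an incoherent population [1,2]. For finite networks, Ashwin and Burylko [3] made the notion precise through mean frequencies: in a weak chimera, some oscillators share a frequency while others do not. Bick and Ashwin [4] constructed chaotic weak chimeras in coupled populations of phase oscillators.

Similar patterns can arise from multistability. Chandrasekar *et al.* [5] simulated uncoupled, bistable Duffing oscillators under a common force. They found coherent and incoherent groups and traced them to coexisting regular and irregular attractors. Ujjwal *et al.* [6] obtained chimeras from multistability induced by coupling. Most recently, Biswas and Banerjee [7] reported minimal chimeras of three uncoupled oscillators with a frequency-modulated parameter, in simulations and in an electronic circuit. Their principal model is the Van der Pol oscillator with modulated damping, whose single-tone version was studied in Ref. [8].

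In parallel, there is a rigorous theory of forced relaxation oscillations. Strong additive forcing can produce stable periodic solutions of different periods [9,10], and strange attractors occur in a class of forced relaxation oscillators [11]. Those works introduced the reduction to one-dimensional maps that guides us here, but they do not cover the model of Ref. [7].

Two questions therefore remain. The first is whether this model has a true chimera. The three Van der Pol frequencies reported in Ref. [7] agree to better than one part in $10^4$, and one unsynchronized oscillator cannot show that a whole population is incoherent. The second is which drives produce a chimera. To our knowledge, neither an existence proof nor a threshold has been given.

In this work we answer both questions for strong nonlinearity. We derive the limiting return map, with control of all derivatives, and show that its monotonicity decides whether frequencies can split. When it folds, we construct homoclinic tangencies. The passage from tangencies to chaotic attractors is classical [12] and was recently applied to the Rössler flow [13]. By also tracking the winding of the homoclinic orbits, we give each coexisting attractor its own frequency.

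## II. Model: Van der Pol oscillators with frequency-modulated damping

We consider the network of Ref. [7] with an arbitrary number of units,

$$\ddot x_i-\mu\,m(t)(1-x_i^2)\dot x_i+\omega^2x_i=0,\qquad i=1,\dots,N, \tag{1}$$

$$m(t)=1+r\sin\vartheta_0,\qquad \vartheta_0=\omega_0\Big(t-\frac{\delta}{\omega_f}\cos\omega_ft\Big). \tag{2}$$

Throughout, $0<r<1$, $\delta\ge0$ and $0<\omega_f<\omega_0$. The drive is periodic if $\delta=0$ or if $\omega_0/\omega_f$ is rational, as it is in the examples of Ref. [7].

A motion of the network consists of $N$ solutions of one equation. Two solutions *synchronize* if the distance between their states $(x,\dot x)$ tends to zero. If $Z(t)$ counts the zeros of a solution in $[0,t]$, its *mean frequency* is $\Omega=\lim_{t\to\infty}\pi Z(t)/t$.

We say that Eq. (1) has a *chimera with $k$ clusters* if there are sets $U_0,\dots,U_k$ of initial conditions, each of positive area, with the following properties.

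1. Any two solutions starting in the same set $U_j$, $j\ge1$, synchronize.
2. Almost every pair of solutions starting in $U_0$ fails to synchronize.
3. All solutions starting in $U_j$ have the same mean frequency $\Omega_j$, and $\Omega_0,\dots,\Omega_k$ are distinct.

### A. Results: Chimeras in a network of any size

The outcome is decided by one function of the drive. Put

$$n(t)=\frac1{m(t)},\qquad \mathcal D(t)=2\omega^2n+3\ddot n,\qquad D=\inf_t\mathcal D(t). \tag{3}$$

**Theorem.**

**(a)** *If $D>0$, then for all sufficiently large $\mu$ the zero counts $Z(t)$ of any two nonzero solutions differ by a bounded amount. In particular, their mean frequencies cannot differ. The drive need not be periodic.*

**(b)** *Let the drive be periodic, let $D<0$, and let the zeros of $\mathcal D$ be simple. There are $\mu_0$ and $\Delta$ such that, for every $k\ge1$, each interval of length $\Delta$ in $[\mu_0,\infty)$ contains a positive-measure set of $\mu$ for which Eq. (1) has a chimera with $k$ clusters. The clusters converge exponentially to periodic solutions. The incoherent group is described by an ergodic Sinai–Ruelle–Bowen (SRB) measure with a positive Lyapunov exponent.*

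**(c)** *Fix $\delta,\omega_0,\omega_f$ so that the drive is periodic, and let $r_c=\inf\{r:D<0\}$. Arbitrarily near $r_c$ there are open intervals of $r$ for which Eq. (1) has two stable periodic solutions with different mean frequencies, for a set of $\mu$ of positive lower density. In the coordinates of Lemma 1, their basins contain rectangles whose size is independent of $\mu$.*

Suppose that the initial states are drawn independently from a positive density. In case (b), every prescribed division of the $N$ oscillators among the $k+1$ groups has positive probability. As $N\to\infty$, the law of large numbers gives each group a positive fraction of the network. In case (c), placing two oscillators near one periodic solution and a third near the other gives a stable minimal weak chimera.

### B. Effect of the frequency modulation parameters

The sign of $D$ can be expressed through the modulation parameters. Define

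$$R(\nu)=\frac{2\omega^2}{2\omega^2+3\nu^2},\qquad r_*=R\big(\omega_0(1+\delta)\big). \tag{4}$$

**Proposition.** *If $r<r_*$, then $D>0$. If $\omega_0/\omega_f=j/l$ in lowest terms, then $D<0$ whenever*

$$r>R\big(\omega_0[1+\delta\cos(\pi/j)]\big). \tag{5}$$

*For a periodic drive, the zeros of $\mathcal D$ are simple for all but finitely many $r$.*

*Proof.* Differentiation gives

$$m^3\mathcal D=2\omega^2m^2-3m\ddot m+6\dot m^2. \tag{6}$$

Let $\nu=\dot\vartheta_0$ and $\nu_\pm=\omega_0(1\pm\delta)$. Dropping the last term of Eq. (6), we find

$$m^2\mathcal D\ge2\omega^2+r\big[(2\omega^2+3\nu^2)\sin\vartheta_0-3\dot\nu\cos\vartheta_0\big].$$

Moreover,

$$\dot\nu^2=\omega_f^2(\nu_+-\nu)(\nu-\nu_-)\le\nu_+^2(\nu_+^2-\nu^2)\le\nu_+^4-\nu^4 .$$

By the Cauchy–Schwarz inequality, the square bracket has modulus at most $2\omega^2+3\nu_+^2$. This proves the first claim.

At a trough, where $\sin\vartheta_0=-1$, Eq. (6) is negative exactly when $r>R(\nu)$. The phases $\vartheta_0$ at the maxima of $\nu$ are spaced by $2\pi/l$ on the circle. Moving $\omega_ft$ from a maximum by $\pi/j$, in either direction, moves $\vartheta_0$ by at least $\pi/l$. Some trough therefore has $\nu\ge\omega_0[1+\delta\cos(\pi/j)]$, which proves the second claim.

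Finally, put $S=\sin\vartheta_0$ and $s=1/r$. Equation (6), divided by $r^2$, is quadratic in $s$ with discriminant $9\ddot S^2-48\omega^2\dot S^2$. This analytic function is negative where $\dot S^2$ is largest, so it has finitely many zeros $t_0$ per period. A multiple zero of $\mathcal D$ either lies at one of them or makes $s$ a critical value of a real root $s_\pm(t)$. Each root is analytic between consecutive zeros $t_0$, and analytic in $|t-t_0|^{1/2}$ at them. It thus has finitely many critical values. ∎

The bound (5) equals $r_*$ when $\delta=0$ and tends to $r_*$ as $j\to\infty$. Hence part (a) covers every drive with $r<r_*$, and part (b) covers a dense set of drives with $r>r_*$. In this sense the threshold is sharp.

A single tone can therefore produce chimeras. Frequency modulation lowers the required amplitude by raising the peak instantaneous frequency. For $\omega=\omega_0=1$, the onset is $r_c=2/5$ at $\delta=0$, and it lies between $0.228$ and $0.235$ at $\delta=0.5$, $\omega_f=0.1$. For the latter drive, Ref. [7] shows global synchrony at $r=0.2$ and chimeras at $r=0.32$ and $0.35$. This comparison is only indicative, since those runs have $\mu<4$.

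### C. Reduction of the forced system to a circle map

The phase reduction of Ref. [7] cannot produce frequency splitting. All phases obey the same scalar equation, which is $2\pi$-periodic in the phase. By uniqueness, no phase difference can cross a multiple of $2\pi$. We need a reduction that allows one oscillator to overtake another.

Rescale time so that $\omega=1$, and introduce

$$\sigma=\int_0^tn\,dt,\qquad q(\sigma)=n^2,\qquad h(\sigma)=\dot n=\tfrac12q',\qquad u=n\dot x,$$

where a prime denotes $d/d\sigma$. Equation (1) becomes

$$qx'=u,\qquad u'=[\mu(1-x^2)+h]x'-x. \tag{7}$$

We label a zero of $x$ by $(\sigma,\eta)$, where $|u|=\frac23\mu+h(\sigma)+\eta$. Let $T_\mu$ send each zero to the next. By the symmetry $x\to-x$, the direction of crossing does not matter.

**Lemma 1.** *There is $\eta_0>0$ such that, for large $\mu$, $T_\mu$ is an analytic embedding of the strip $|\eta|\le\eta_0$ into itself, and*

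$$T_\mu(\sigma,\eta)=\big(f(\sigma)+A\mu+\tfrac12\eta,\ 0\big)+O(\mu^{-1/3}), \tag{8}$$

$$f(\sigma)=\sigma+\tfrac32h(\sigma),\qquad A=\tfrac32-\ln2 .$$

*The error bound is uniform on the strip and holds for each derivative in $(\sigma,\eta,\mu)$.*

**Lemma 2.** *For large $\mu$, every nonzero solution has a zero in this strip.*

The proofs are in Appendices A and B. The term $\frac32h$ has a simple origin. Because the damping changes during a jump, the oscillator lands near $x=2+\dot n/\mu$. It then creeps back at speed $2/(3\mu)$ in the time $\sigma$, so the small displacement causes a delay of order one. Since

$$f'=\frac{\mathcal D}{2n}, \tag{9}$$

the map $f$ folds exactly when $D<0$.

## III. Dynamics of the network in the relaxation regime

### A. Frequency locking below the threshold

We prove part (a). If $D>0$, then $f'\ge\beta$ for some $\beta>0$. Take two points of the strip whose difference lies in the cone $\Delta\sigma\ge|\Delta\eta|/\beta$. By Lemma 1, their images satisfy

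$$\Delta\sigma_{\rm new}\ge(\beta/2-o(1))\Delta\sigma,\qquad|\Delta\eta_{\rm new}|\le o(1)\,\Delta\sigma .$$

The cone is therefore preserved for large $\mu$.

By Lemma 2, two nonzero solutions give orbits $z_i$ and $\tilde z_i$ in the strip, with $\sigma$ coordinates tending to infinity. For some $d$, both $\tilde z_d-z_0$ and $z_d-\tilde z_0$ lie in the cone. Hence $\sigma_{i-d}\le\tilde\sigma_i\le\sigma_{i+d}$ for all $i\ge d$, and the zero counts differ by a bounded amount. ∎

### B. Homoclinic orbits of the circle map

Assume now the hypotheses of part (b). Let $T_d$ be the drive period, and measure $\sigma$ and $\eta$ in units of $L=\int_0^{T_d}n\,dt$. Then $f_a=f+a$ is the lift of an analytic circle map of degree one. It is not monotone, and all its critical points are quadratic.

We use the nondecreasing maps

$$F_a^+(\sigma)=\max_{y\le\sigma}f_a(y),\qquad F_a^-(\sigma)=\min_{y\ge\sigma}f_a(y),$$

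whose properties are standard [14,15]. Their rotation numbers $\rho_\pm(a)$ are continuous, nondecreasing and unbounded, and they increase strictly wherever they are irrational. Every periodic orbit of $f_a$ has rotation number in $[\rho_-,\rho_+]$. Also, $(F_a^+)^i(\sigma)=\max_{y\le\sigma}f_a^i(y)$.

We also use the theorem of Martens, de Melo and van Strien [16]. A noninvertible $C^2$ circle map with nonflat critical points has no wandering interval, and all its orbits of sufficiently large minimal period are hyperbolic repellers.

**Lemma 3.** *Let $\rho_+(a_*)$ be irrational. There are integers $p$ and $Q\ge1$ such that, for $a$ near $a_*$, the map $g_a=f_a^Q-p$ has a fixed point $P_a$ with multiplier $\lambda_a>1$. Let $I$ be a small neighborhood of this point. There are parameters $a_0<a_*$, arbitrarily near $a_*$, at which the following hold.*

1. *Some iterate of $g_{a_0}$ sends a point of $I$ to $P_{a_0}+1$ with nonzero derivative.*
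2. *For some $y_0\in I$ and integers $d,\ell$, the function $\Phi(y,a)=g_a^d(y)-P_a-\ell$ satisfies*

$$\Phi=\Phi_y=0,\qquad\Phi_{yy}\ne0,\qquad\Phi_a\ne0\qquad\text{at }(y_0,a_0). \tag{10}$$

*The ratio $p/Q$ can be chosen above the rotation number of any given periodic orbit of $f_{a_*}$.*

*Proof.* The map $f_{a_*}$ has a periodic orbit. Otherwise it would be monotonically semiconjugate to an irrational rotation [17]. The semiconjugacy would collapse any interval on which $f$ decreases, making that interval wandering.

The rotation number of a periodic orbit is rational, so it is smaller than $\rho_+(a_*)$. Choose a fraction strictly between the two, with a large reduced denominator. Write it as $p/Q$, with $Q$ such a large multiple of that denominator that $g_{a_*}(y_1)>y_1+5$ at some point $y_1$. The function $g_{a_*}(y)-y$ is negative somewhere on the periodic orbit. Let $P$ be its last zero before $y_1$.

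The period of $P$ on the circle is a multiple of the reduced denominator, so $P$ is a hyperbolic repeller. Since $g_{a_*}(y)>y$ on $(P,y_1]$, its multiplier exceeds one, and the iterates of any right neighborhood of $P$ eventually cover $[P,P+5]$. Thus, for some $d_1$ and all $a$ near $a_*$,

$$g_a^{d_1}\big(I\cap[P_a,\infty)\big)\supset[P_a,P_a+4]. \tag{11}$$

If $z$ is interior to the image of an interval under $f_a^i$, then $f_a^i-z$ has a zero of odd order in that interval. All critical points of $f$ are quadratic, so this order is a power of two. It must therefore be one. This has two consequences.

- There is $y_a\in I$, analytic in $a$ and larger than $P_a$, with $g_a^{d_1}(y_a)=P_a+1$ and nonzero derivative. This is statement 1.
- For every $i\ge Qd_1$, each point of the circle has an $f_a^i$-preimage in $I$ at which the derivative is nonzero.

To prove statement 2, fix a critical point $c_0$ and any $a'<a_*$ near $a_*$. Since $\rho_+(a')<\rho_+(a_*)$, a high iterate $\psi(a)$ of $c_0$ under $F_a^+$ satisfies

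$$\psi(a')<P_{a'}+\ell_1,\qquad\psi(a_*)>P_{a_*}+\ell_1$$

for some integer $\ell_1$. Let $a_1$ be the last zero of $\psi(a)-P_a-\ell_1$ in $[a',a_*]$.

At any point $y$, either $F_a^+(y)=f_a(y)$ with $f'(y)\ne0$, or $F_a^+(y)$ is the value of $f_a$ at a local maximum. Hence, for each $a$, we can write $\psi(a)=f_a^i(c)$, where $c$ is critical and $f_a(c),\dots,f_a^{i-1}(c)$ are not. Only finitely many analytic functions $a\mapsto f_a^i(c)$ occur. Just to the right of $a_1$, any two of them are identical or nowhere equal. There, $\psi$ coincides with each one that it meets.

Let $\Psi_a$ be an increasing linearizing coordinate at $P_a$, analytic in $a$ and defined on $I$. Consider the equation

$$\lambda_a^s\,\Psi_a\big(\psi(a)-\ell_1\big)=\Psi_a(y_a). \tag{12}$$

The second factor on the left is $(a-a_1)^\kappa$ times a positive analytic function, for some $\kappa\ge1$. For large integers $s$, Eq. (12) thus has a root $a_0>a_1$ exponentially close to $a_1$. This root is simple, because the logarithmic derivative of the ratio of the two sides is $\kappa/(a_0-a_1)+O(s)$.

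At $a_0$, the orbit of the corresponding critical point $c$ passes through $y_{a_0}$ and lands on $P_{a_0}$, modulo integers, without meeting another critical point. Choose $i'\ge Qd_1$ with $i+i'$ divisible by $Q$. Let $y_0\in I$ be an $f_{a_0}^{i'}$-preimage of $c$ on the circle with nonzero derivative, and put $d=(i+i')/Q+s+d_1$. The single quadratic critical point on this orbit gives $\Phi_y=0$ and $\Phi_{yy}\ne0$. The simplicity of the root gives $\Phi_a\ne0$. ∎

### C. Chimeras above the threshold

We need three published results. In the first two, a smooth one-parameter family of surface diffeomorphisms has a *generic tangency*, meaning a quadratic homoclinic tangency that unfolds at nonzero speed. The saddle $O$ is assumed to have a Jacobian determinant of modulus less than one.

- **Newhouse intervals** [18–21]. Arbitrarily near the tangency there is an open parameter interval in which generic tangencies of the continuation of $O$ are dense.
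- **Rescaling** [18,22]. For every large integer $\tau$ there are a parameter window and a small box that returns after $\tau$ iterates, following the homoclinic orbit once. The windows converge to the tangency parameter. After smooth changes of coordinates and parameter, the return maps converge to $(X,Y)\mapsto(X^2+b,X)$, in $C^2$ on compact sets of $(X,Y,b)$.
- **Berger's theorem** [23]. Every family sufficiently $C^2$-close to $(X,Y)\mapsto(X^2+b,0)$ on $[-3,3]^3$ has an ergodic, hyperbolic, physical SRB measure for a positive-measure set of $b$.

Multiplying $Y$ by a small constant brings the rescaled maps within the scope of Berger's theorem. We now prove part (b).

*Tangencies of the oscillator.* Write $A\mu=(J+a)L$, with $J$ a large integer, and set

$$\mathcal G_a=T_\mu^Q-(QJ+p,0).$$

By Lemma 1, this family converges with all derivatives as $J\to\infty$. The limit sends the strip to the line $\eta=0$ and equals $g_a$ on that line. Its fixed point $(P_a,0)$ has eigenvalues $\lambda_a$ and $0$. Hence $\mathcal G_a$ has a nearby saddle $O$ with small determinant.

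Local invariant manifolds depend continuously on the family in the $C^3$ topology, even when the limit is noninvertible [18]. Apply $\mathcal G_a^d$ to the local unstable manifold of $O$, and measure its horizontal distance from the local stable manifold of $O+(\ell,0)$. This distance converges to $\Phi$ in $C^3$. Equation (10) and the implicit function theorem then give a generic tangency near $a_0$, on the annulus $\sigma \bmod 1$, for every large $J$.

We call $\ell$ the *winding* of a homoclinic orbit whose lift runs from $O$ to $O+(\ell,0)$. In the same way, statement 1 of Lemma 3 gives a transverse homoclinic orbit of winding one for all $a$ near $a_0$. Fix a Newhouse interval $\mathcal N$ in this range.

*Nonzero winding.* Generic tangencies of nonzero winding are dense in $\mathcal N$. Indeed, suppose that an arc of $W^u(O)$ has a generic tangency with $W^s(O)$ in the lift. The manifold $W^u(O-(1,0))$ crosses $W^s(O)$ transversally. By the inclination lemma, it contains arcs converging to the given one in $C^2$, jointly with the parameter. These arcs have generic tangencies of winding one at arbitrarily close parameters.

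*Frequencies.* Apply rescaling at a tangency of winding $\ell\ne0$. An orbit that keeps returning to the box makes $\tau Q$ zero crossings per return. Each return takes $\tau(QJ+p)+\ell$ drive periods, up to an error whose sum stays bounded. Its mean frequency is therefore

$$\Omega=\frac{\pi}{T_d}\,\frac{Q}{QJ+p+\ell/\tau}. \tag{13}$$

Since $\ell\ne0$, we can choose $\tau$ to avoid any finite list of frequencies.

*Coexistence.* For $b$ near zero, the return map has a hyperbolic sink, which persists on an open subinterval of $\mathcal N$. Inside that subinterval, choose another tangency of nonzero winding and create a sink with a new frequency. After $k$ steps we have an open interval on which $k$ sinks with distinct frequencies coexist. Each gives an exponentially stable periodic solution of Eq. (1). Small neighborhoods of their initial states are the sets $U_1,\dots,U_k$.

In the last interval, take one more window with a new frequency and apply Berger's theorem. For a positive-measure set of $\mu$, its return map has an SRB measure. Appendix C shows that this measure supplies the set $U_0$.

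The construction works for every large $J$, with a lower bound on $J$ that does not depend on $k$. Part (b) follows with $\Delta=2L/A$ in the rescaled units. ∎

### D. Robust minimal chimeras in $\mu$–$r$ space

To prove part (c), we find two attracting cycles of the circle map itself.

Take $r_1$ close to $r_c$, with $D<0$ and simple zeros of $\mathcal D$. The beginning of the proof of Lemma 3 gives a parameter $\bar a$ at which $\rho_-<\rho_+$. Fix a rational $\alpha=p'/Q'$ strictly between them. For $r\in[r_c,r_1]$, define $a(r)$ by

$$\min_y\big[(F_a^-)^{Q'}(y)-y-p'\big]=0 .$$

The left side is continuous and increases with $a$ at rate at least one. Thus $a(r)$ is unique and continuous, and $\rho_-=\alpha$ along this curve.

At $r_c$ the map is monotone, so $\rho_+=\alpha$. At $r_1$ we have $a(r_1)>\bar a$, so $\rho_+>\alpha$. Hence $\rho_+$ is irrational at uncountably many points of the curve, and $D<0$ at each of them. By the Proposition, we may choose one at which $\mathcal D$ has simple zeros. Put $a_*=a(r)$.

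The lower map has a cycle of rotation number $\alpha$ on which it agrees with $f_{a_*}$ [14,15], so $f'\ge0$ on this cycle. The analytic function $f_{a_*}^{Q'}(y)-y-p'$ is nonnegative, is not identically zero, and vanishes on the cycle. The multiplier is therefore one. It follows that $f'>0$ along the cycle and $\partial_af_a^{Q'}\ge1$ there.

The nearby solutions of $f_a^{Q'}(y)=y+p'$ thus form an analytic graph of $a$ over $y$, with a strict maximum at height $a_*$. Its left branch gives a hyperbolic attracting cycle for every $a$ slightly below $a_*$.

Lemma 3 provides $a_0$ in this range, with $p/Q>\alpha$. Let $y_0(a)$ continue the critical point $y_0$ of $\Phi$. As $a$ crosses $a_0$, the point $g_a^d(y_0(a))-\ell$ crosses $P_a$. It therefore hits the high-order preimages of $y_0(a)$ in $I$, which converge to $P_a$. This produces superattracting cycles with rotation numbers tending to $p/Q$, and hence different from $\alpha$.

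The two attracting cycles persist on an open set of $(a,r)$. By Lemma 1, they persist for $T_\mu$ for every large $J$, with fixed rectangles in their basins. Their rotation numbers differ, so their frequencies differ. A fixed interval of $a$ for every large $J$ gives a set of $\mu$ of positive lower density. ∎

## IV. Conclusions

We have proved that a common modulation of the damping divides uncoupled Van der Pol oscillators into coherent clusters and a chaotic, incoherent population, all with different mean frequencies. The number of oscillators and the number of clusters are arbitrary. In the relaxation regime the onset is given by Eq. (4), and the mechanism is a fold of the return map that a scalar phase equation cannot represent.

The result has limits. We have not estimated how large $\mu$ must be, so the theorem does not certify the simulations near $\mu=4$ in Ref. [7]. The parameter sets and basins in part (b) may be very small, and only part (c) gives sizes uniform in $\mu$. Existence is proved for periodic drives. Incommensurate drives above the threshold remain open, as do the delayed and Rössler models of Ref. [7].

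## Data Availability

No numerical or experimental data were generated for this work.

## Appendix A: Derivation of the return map

We prove Eq. (8) for complex data and then use Cauchy's estimates. Let $M$ be large and real, and let

$$|\operatorname{Im}\sigma_0|<2\eta_0,\qquad|\eta|<2\eta_0,\qquad|\mu-M|<2\eta_0,\qquad h_0=h(\sigma_0).$$

On a thin strip around the real $t$ axis, $n$ is bounded and its real part is bounded below by a positive constant. Hence $\sigma(t)$ is invertible there. On some strip around the real $\sigma$ axis, the functions $q$, $1/q$, $h$ and $h'$ are therefore holomorphic and bounded, with $|\arg q|\le1/100$. The constants $c,C>0$ depend only on these bounds.

We choose, in order, a large number $K$, a thinner strip $\Sigma$ on which $|\arg q|\le\gamma$ with $\gamma K^3$ small, and a small $\eta_0$. The symbols $O$, $o$, $c'$ and $C'$ may depend on $K$. All estimates are made while $\sigma\in\Sigma$, and they will show that $\sigma$ never leaves $\Sigma$.

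**Step 1: Landing.** Put $V(x)=\frac13(x+1)^2(2-x)$ and $e=u-\mu V-hx$. Equation (7) gives

$$qx'=\mu V(x)+hx+e,\qquad e'=-(1+h')x, \tag{A1}$$

with $e=h_0+\eta$ initially. For $v=x'$ it gives

$$qv'=[\mu(1-x^2)-h]v-x. \tag{A2}$$

First use $x\in[0,3/2]$ as the independent variable. Here $V\ge2/3$, so $\sigma$ and $e$ change by $O(1/M)$.

Next increase $\sigma$ by a real amount $s\in[0,2M^{-1/2}]$. On the disc $|x-2|\le3/5$ we have $|\arg(x+1)^2|<1/2$, so Eq. (A1) gives

$$\frac{d}{ds}|x-2|\le-cM|x-2|+C .$$

Thus $x$ stays in the disc. For $s\ge M^{-1/2}$ we have $|x-2|\le C/M$ and $|v|\le C$.

On this second half of the interval, $Y=\mu v+2/3$ obeys $qY'=(-3\mu+O(1))Y+O(1)$, by Eq. (A2). At the endpoint $x_1$, therefore, $|Y|\le C/M$ and $u=O(1/M)$. Substitution in Eq. (A1) yields

$$\mu(x_1-2)=h_0+\tfrac13\eta+O(M^{-1/2}),\qquad\sigma=\sigma_0+O(M^{-1/2}). \tag{A3}$$

**Step 2: Slow motion.** Follow $x=1+(x_1-1)\xi$, with real $\xi$ decreasing from $1$ to $\xi_*=KM^{-2/3}$. For $w=-v$,

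$$-q\frac{dw}{dx}=\frac xw-\mu(x^2-1)-h,\qquad\frac{d\sigma}{dx}=-\frac1w. \tag{A4}$$

Put $B=\mu(x^2-1)/x$ and $W=Bw$. Then

$$-\frac{dW}{d\xi}=\frac{(x_1-1)xB^2}{qW}\left[1-W-\frac{hW}{xB}-\frac{qW^2B_x}{xB^3}\right].$$

While $|W-1|\le1/10$, the prefactor has argument of modulus less than $\pi/3$. The last two terms in the bracket are bounded by $C\mathcal E$, where

$$\mathcal E(\xi)=\frac1{M\xi}+\frac1{M^2\xi^3}.$$

So $|W-1|$ decreases whenever it exceeds a fixed multiple of $\mathcal E$. Initially $|W-1|\le C/M$, and $\mathcal E$ grows along the path. Hence $|W-1|\le C\mathcal E$ throughout.

Since $\mathcal E(\xi_*)=K^{-3}+o(1)$, we can fix $K$ so that $|W-1|\le1/20$. This justifies the assumed bound on $W$, and it gives $u=O(M^{-1/3})$.

With $G(x)=x^2/2-\ln x$, Eq. (7) gives the exact identity

$$d\sigma=-\mu\,dG+\frac{h\,dx}{x}-\frac{du}{x}.$$

Integration by parts shows that the last term contributes $O(M^{-1/3})$. Since $dq=2h\,d\sigma=-2hB\,dx/W$, the middle term equals

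$$-\frac{dq}{2xB}+\Big(1-\frac1W\Big)\frac{h\,dx}{x}.$$

The first part integrates by parts to $O(1/(M\xi_*))=O(M^{-1/3})$. The second contributes $O(\int\mathcal E\,d\xi)=O(M^{-2/3})$. Using Eq. (A3) and $G'(2)=3/2$, we obtain, at every point of this step,

$$\sigma=\sigma_0+\mu[G(2)-G(x)]+\tfrac32h_0+\tfrac12\eta+O(M^{-1/3}). \tag{A5}$$

As $h$ is real on the real axis, Eqs. (A3) and (A5) give $|\operatorname{Im}\sigma|\le C\eta_0+o(1)$. For small $\eta_0$, the path stays well inside $\Sigma$. At $\xi_*$ we have $\mu[G(x)-G(1)]=O(M^{-1/3})$, and $G(2)-G(1)=A$.

**Step 3: Approach to the fold.** Put $\xi=M^{-2/3}s$ and $w=M^{-1/3}z$, with $s$ decreasing from $K$ to $0$. Initially $|2Kz-1|\le1/10$. In the half-strip

$$\operatorname{Re}z\ge\frac1{4K},\qquad|\operatorname{Im}z|\le\frac1{8K},$$

Eq. (A4) takes the form

$$-\frac{dz}{ds}=\frac{z^{-1}-2s}{|q|}+\epsilon,\qquad|\epsilon|\le C\gamma K+o(1).$$

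The main term does not increase $|\operatorname{Im}z|$, and the error increases it by at most $C\gamma K^2+o(1)$. On the left edge, the main term has real part at least $(16K/5-2K)/|q|$. For small $\gamma K^3$, the solution therefore remains in the half-strip, and it is bounded. At $x=1$ we have $|\arg w|<\pi/6$, and $|w|$ is comparable to $M^{-1/3}$.

**Step 4: Departure.** Let $y=1-x$ run from $0$ to $1$, so that

$$q\frac{dw}{dy}=\frac xw+\mu(1-x^2)-h .$$

Assume for the moment that $|\arg w|\le\pi/6$ and that $\operatorname{Re}w$ exceeds half its initial value. Integration gives $|w|\le C'(M^{-1/3}+My^2)$. The sum of the first two terms on the right then lies in the same sector and has modulus at least $c'(M^{1/3}+My)$. The bounded term $h$ is negligible beside it.

On the edge $\arg w=\pi/6$, the argument of $dw/dy$ lies in $[-\pi/6-\gamma-o(1),\,\gamma+o(1)]$, so the motion points into the sector. The other edge is symmetric. Also, $d\operatorname{Re}w/dy\ge c'My$. Both assumptions therefore persist, and

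$$\operatorname{Re}w\ge c'(M^{-1/3}+My^2).$$

It follows that $\int|d\sigma|=\int|dx/w|=O(M^{-1/3})$ over Steps 3 and 4. Together with Eq. (A5), this gives the first component of Eq. (8).

At $x=1$ we have $e=-\frac43\mu-h+O(M^{-1/3})$. By Eq. (A1), $e$ changes by $O(M^{-1/3})$ in Step 4. Hence $u=-\frac23\mu-h+O(M^{-1/3})$ at $x=0$, which gives the second component.

For fixed $M$, each step integrates an equation over a fixed real interval, with holomorphic dependence on the data. The remainder in Eq. (8) is thus holomorphic in $(\sigma_0,\eta,\mu)$, and Cauchy's estimates bound its derivatives. For real data, the construction follows the actual solution to its next zero. Uniqueness of solutions and transversality at the zeros make $T_\mu$ an embedding. ∎

## Appendix B: Effect of initial conditions

We prove Lemma 2. The energy $H=x^2+\dot x^2$ satisfies $\dot H=2\mu m(1-x^2)\dot x^2\le4\mu H$, so solutions exist for all future times.

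Suppose that a nonzero solution eventually stays in $|x|\le1$, or eventually stays in $|x|\ge1$. Then $H$ is eventually monotone. In the first case $H\le1$, since otherwise $|\dot x|$ would be bounded below and $x$ would escape. In both cases $H$ has a finite positive limit, and

$$\int^\infty|1-x^2|\,\dot x^2\,dt<\infty .$$

The damping term is then square integrable. On late intervals of length $2\pi$, the solution consequently approaches a harmonic oscillation of fixed positive amplitude. Each such interval adds a definite amount to the integral, which is a contradiction.

Up to symmetry, the solution therefore has a maximum with $x>1$ and then decreases to $x=1$. At the maximum $w=0$, and afterwards

$$qw'=x-[\mu(x^2-1)+h]w .$$

For $x\ge1+\mu^{-2/3}$, the right side is negative at $w=2\mu^{-1/3}$. So $w$ cannot exceed that value there.

For $|x-1|\le\mu^{-2/3}$, Eq. (A4) gives $-d(w^2)/dx\le C(1+\mu^{1/3}w)$, so $w$ remains $O(\mu^{-1/3})$. On the left half of this interval it also gives $-d(w^2)/dx\ge c$. At $x=1-\mu^{-2/3}$, therefore, $w$ is comparable to $\mu^{-1/3}$, with constants independent of the solution. Step 4 of Appendix A applies from this point and gives $\eta=O(\mu^{-1/3})$ at the next zero. ∎

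## Appendix C: Incoherence of the chaotic group

Let $\mathcal R$ be the last return map of Sec. III C and $\chi$ its ergodic SRB measure. It has one positive and one negative Lyapunov exponent. A *stable class* is the set of points whose forward orbits converge to that of a given point. We use three known facts.

1. The measure $\chi$ has positive entropy, and every $\chi$-null set meets almost every unstable manifold in zero length [24].
2. Every stable class is null for an ergodic measure of positive entropy [25].
3. The local stable manifolds through a Pesin block form an absolutely continuous lamination [26].

Choose a positive-measure set of typical points in a Pesin block, of such small diameter that each of their local stable manifolds crosses each of their local unstable manifolds. Let $\mathcal V$ be the union of these stable manifolds. By fact 3 and the SRB property, $\mathcal V$ has positive area. Its orbits converge to typical orbits of $\chi$, so they have the frequency (13).

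The intersection of a stable class with $\mathcal V$ is a union of stable leaves. If it had positive area, fact 3 would give it positive length on all the unstable manifolds just chosen. This contradicts facts 1 and 2. Every stable class therefore meets $\mathcal V$ in zero area.

If two solutions synchronize, their transverse zeros match asymptotically after a fixed shift of index. For one given solution and one given shift, the matching points of $\mathcal V$ lie in a single stable class. There are countably many shifts, so the points of $\mathcal V$ that synchronize with the given solution have zero area. By Fubini's theorem, almost no pair in $\mathcal V\times\mathcal V$ synchronizes.

Finally, translate $\mathcal V$ to negative times by a multiple of the drive period, and flow it forward to $t=0$. This map is a local diffeomorphism, so it preserves null sets and sets of positive area. Its image is the required set $U_0$. ∎
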